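\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ret}{\lhd}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\bd}[3]{\langle #1\rangle^{#2}_{#3}}
\newcommand{\tm}[1]{\mathsf{#1}}

\title{An Ordinal Bound for System F Retractions\\ and the Definability of Recursors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Ordinal Bound for System F Retractions}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Sp{\l}awski and Urzyczyn conjectured in 1999 that positive inductive types
with recursors cannot be defined in Church-style System~F. We prove the
conjecture, even when the recursion equations need only hold up to
$\beta\eta$-conversion. From each type $\sigma$ we compute an ordinal
$\rk(\sigma)<\omega^\omega$, and we show that $\rk(\sigma)\le\rk(\tau)$
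whenever $\sigma$ is a $\beta\eta$-retract of $\tau$. The proof runs the
retraction on generic arguments in an auxiliary language that records its
uses of $\tau$ and preserves its behaviour exactly. We also locate the
limit of this obstruction: $F(N)$ is a retract of $N$ for some type $N$
if and only if $F$ is strictly positive. The construction for the positive
case gives a type of natural numbers in pure System~F on which the
recursion equations of G\"odel's System~T hold for arbitrary open terms.
Its predecessor takes a constant number of $\beta\eta$-steps.
\end{abstract}

\section{Introduction}
\label{sec:problem}

System~F represents an inductive type by its iterator~\cite{bb,glt}.
The iteration equations then hold for all terms, including variables.
Primitive recursion can be derived from iteration, but the derived operator
rebuilds its argument. On Church numerals, for instance, the usual predecessor
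satisfies $\tm{pred}\,(\tm{succ}\,x)=x$ for each numeral $x$ and fails
to do so for a variable~\cite[\S11.5]{glt}. Parigot showed that no
predecessor on these numerals works in constant time~\cite{parigot}.
We ask when another representation can satisfy the recursion equations
themselves.

Let $F(X)$ be a type in which $X$ occurs only positively, and let
$\tm{map}$ be its action on functions. A \emph{recursor} for $\mu X.F(X)$
consists of a type $N$, a term $\tm{in}:F(N)\to N$, and terms
$\tm{rec}_\sigma:(F(N\times\sigma)\to\sigma)\to N\to\sigma$ such that
\begin{equation}\label{eq:recursor}
 \tm{rec}_\sigma\,g\,(\tm{in}\,u)
 =g\,\bigl(\tm{map}\,(\lambda n.(n,\tm{rec}_\sigma\,g\,n))\,u\bigr)
\end{equation}
for variables $g,u$; see~\cite{geuvers-rec,su}. Here $\times$ is the
Church product.

Sp{\l}awski and Urzyczyn~\cite{su} compared several extensions of
Church-style System~F by positive inductive types. They showed that the
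systems with recursors are $\beta\eta$-equivalent to a system in which
$F(\mu X.F)$ is a retract of $\mu X.F$, and they conjectured that these
systems cannot be defined in System~F. They proved that the retractions
cannot be defined by $\beta$-reduction, because a $\beta$-left-invertible
term cannot lower the depth of a type. This leaves the conjecture open,
since the passage from a recursor to a retraction uses $\eta$.
Retractions up to $\beta\eta$ have been studied mainly for simple
types~\cite{dps,ru,stirling}. We know of no earlier proof of the conjecture.

Write $\sigma\ret\tau$ if there are terms $S:\sigma\to\tau$ and
$P:\tau\to\sigma$ with $P(S\,a)=_{\beta\eta}a$ for a fresh variable $a$.

\begin{theorem}[Retraction bound]\label{thm:main}
There is a computable assignment of ordinals $\rk(\sigma)<\omega^\omega$
to System~F types such that
\[
 \sigma\ret\tau\quad\Longrightarrow\quad\rk(\sigma)\le\rk(\tau).
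\]
\end{theorem}

A type is a sequence of quantifiers and premises followed by a variable.
Call $F(X)$ \emph{strictly positive} if $X$ occurs in none of its premises.

\begin{theorem}[Definable retractions]\label{thm:classification}
There is a type $N$ with $F(N)\ret N$ if and only if $F(X)$ is strictly
positive. For any type $B$ not containing $X$, the positive type
$\mu X.(X\to B)\to B$ has no recursor in System~F, even up to
$\beta\eta$-conversion.
\end{theorem}

The second assertion proves the conjecture. One might expect the same
obstruction for the natural numbers, but they do have a recursor.

\begin{theorem}[Primitive recursion]\label{thm:nat}
System~F has a closed type $N$, closed terms $\tm{zero}:N$ and
$\tm{succ},\tm{pred}:N\to N$, and terms
$\tm{Rec}_\sigma:(N\to\sigma\to\sigma)\to\sigma\to N\to\sigma$ such that,
for all terms $f,a,x$ of the appropriate types,
\[
 \tm{Rec}_\sigma\,f\,a\,\tm{zero}=_{\beta\eta}a,\qquad
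 \tm{Rec}_\sigma\,f\,a\,(\tm{succ}\,x)
   =_{\beta\eta}f\,x\,(\tm{Rec}_\sigma\,f\,a\,x).
\]
Moreover, $\tm{pred}\,(\tm{succ}\,x)$ reduces to $x$ in a number of
$\beta\eta$-steps independent of $x$.
\end{theorem}

The proof of Theorem~\ref{thm:main} resembles Xiao and Sun's analysis of
System~T dialogue trees~\cite{xs}. They apply a term to a generic input,
transform it in an auxiliary language without changing the resulting tree,
and obtain an ordinal bound from the type levels of the finite source.
In System~F, instantiation can raise type levels, so their infinitary
normalisation passes do not apply. We recover a finite ceiling by marking
the boundary between $S$ and $P$. Reduction creates further boundaries,
but each is labelled by a part of the one type $\tau$. The rank extends
ordinary type level to these labels.

Boundaries that seal polymorphic values are a known
device~\cite{gmz,ma}, and testing with fresh variables is familiar from
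trace semantics~\cite{jt}. The additional ingredient here is a parity
law. Two generic variables whose types share a type variable cannot be
separated by a boundary whose type omits it. Consequently certain counts
of boundaries are conserved modulo two. These counts force each chain of
dependent quantifiers in $\sigma$ to be matched by one in $\tau$.

Section~\ref{sec:types} defines the rank.
Sections~\ref{sec:translation}--\ref{sec:bounds} give the auxiliary
language, the parity law, and the bound. Section~\ref{sec:positive}
contains the constructions for strictly positive types and can be read
directly after Section~\ref{sec:types}.

\section{System F and Type Ranks}
\label{sec:types}

\subsection{System F}

Types are generated by $\sigma,\tau::=X\mid\sigma\to\tau\mid\forall X.\sigma$.
Terms are in Church style, with type abstraction $\Lambda X.M$ and type
application $M[\sigma]$. We omit annotations that can be inferred.
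The $\eta$-rules contract $\lambda x.M\,x$ and $\Lambda X.M[X]$ to $M$
when the bound variable is not free in $M$. We write $\red$ for
$\beta\eta$-reduction. On well-typed terms it preserves types, is strongly
normalising, and is confluent~\cite{glt,geuvers-cr}.
The terms witnessing $\sigma\ret\tau$ may have free variables.

\subsection{Skeletons}

Every type has a unique form $\rho=Q_1\cdots Q_n\,Y$, where each $Q_i$ is
a quantifier $\forall Z.$ or a premise $\rho'\to$. This sequence is its
\emph{spine}, and $V(\rho)$ is the set of variables bound on the spine.
The \emph{items} of $\rho$ are its premises and its \emph{target} $Y$,
all regarded as occurrences. A premise that happens to be a variable is
a type with an empty spine, and has its own target. A \emph{full argument
list} for $\rho$ has one type or term for each $Q_i$.

Join two items of $\rho$ if some variable of $V(\rho)$ occurs in both.
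The connected components are the \emph{groups} of $\rho$. A group in which
variables of $V(\rho)$ occur is a \emph{block}, and it \emph{binds} those
variables. Any other group has a single item, and we identify it with
that item.

The \emph{skeleton} of a type $\sigma$ is a finite tree with root $\sigma$.
The children of a type are its groups, the children of a block are its
items, and targets are leaves. We take all bound variables to be distinct
and call the free variables of $\sigma$ \emph{constants}. The \emph{free
variables of a node} are the variables that occur in it and are bound by
a block strictly above it. A node with no free variables is
\emph{closed}. Thus the children of a closed type are closed, and the
children of a block never are.

\subsection{Rank}

A \emph{chain} is a sequence of blocks $K_1,\ldots,K_d$ such that $K_j$
binds a free variable of $K_{j+1}$ for each $j<d$. Let $d(K)\ge1$ be the
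greatest length of a chain starting at $K$. The rank of a closed node is
defined by
\begin{equation}\label{eq:rank}
 \begin{aligned}
 \rk(y)&=0&&\text{for a target }y,\\
 \rk(\rho)&=\max\{\rk(H):H\text{ a child of }\rho\}+1
    &&\text{for a type }\rho,\\
 \rk(K)&=m(K)+\omega^{d(K)}&&\text{for a block }K.
 \end{aligned}
\end{equation}
Here $m(K)$ is the greatest rank of a closed node strictly below $K$, or
zero if there is none. Addition is ordinary ordinal addition. Ranks are
computable and smaller than $\omega^\omega$. Types have successor rank and
blocks have limit rank. A closed node strictly below another closed node
has strictly smaller rank.

\begin{example}
A type without quantifiers has rank one more than its ordinary level.
The type $C=\forall Y.(Y\to Y)\to Y\to Y$ has a single block with no
closed node below it. Hence $\rk(C)=\omega+1$ and
$\rk((C\to X)\to X)=\omega+3$. The type
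$\forall Y.(\forall Z.(Y\to Z)\to Z)\to Y$ has a chain of length two and
rank $\omega^2+1$.
\end{example}

\begin{lemma}[Rank increase]\label{lem:increase}
If $F(X)$ is not strictly positive, then $\rk(F(N))>\rk(N)$ for every $N$.
\end{lemma}
\begin{proof}
Some type $\rho$ strictly below the root of $F(X)$ has target $X$.
Substitution appends the spine of $N$ to that of $\rho$. It avoids capture,
so the groups of $N$ become closed groups of $\rho[N/X]$ and keep their
ranks. Choose one of them, $H$, with $\rk(N)=\rk(H)+1$. It lies strictly
below a child $H_0$ of the root of $F(N)$. Therefore
$\rk(F(N))>\rk(H_0)\ge\rk(H)+1$.
\qed
\end{proof}

\section{Boundary Translation}
\label{sec:translation}

Until Theorem~\ref{thm:main} is proved, fix $S:\sigma\to\tau$ and
$P:\tau\to\sigma$ with $P(S\,a)=_{\beta\eta}a$. Choose the bound variables
of $\sigma$ to be distinct from all free variables of $\sigma,\tau,S,P$
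and their typing context. The skeleton of $\tau$ will label the boundaries.
The skeleton of $\sigma$ will index the generic arguments.

\subsection{Boundary Terms}

We add new type variables, called \emph{names}. When a name $\alpha$ is
created, it receives an \emph{owner} in $\{0,1\}$ and a \emph{definition},
which is a type containing only older names. For $j\in\{0,1\}$, let
$\alpha_j$ be the definition of $\alpha$ if $j$ is its owner, and $\alpha$
itself otherwise. Typing does not identify a name with its definition.

Let $\nu$ be a type or a target in the skeleton of $\tau$, and let
$\theta$ assign names to its free variables. Write $\nu\theta_j$ for the
type obtained by replacing each such variable $Z$ by $\theta(Z)_j$.
We add the term constructor
\[
 \frac{M:\nu\theta_j}{\bd{M}{j}{\nu,\theta}:\nu\theta_{1-j}}
\]
and call its occurrences \emph{boundaries}. The \emph{node} of this
boundary is $\nu$, and its \emph{names} are the values of $\theta$.

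A boundary whose node is a target is a \emph{cast}. If the target is a
constant, the cast goes from that constant to itself. Otherwise it has a
single name $\alpha$. It is then either a \emph{seal}, from the definition
of $\alpha$ to $\alpha$, or an \emph{unseal}, in the other direction.

The \emph{erasure} $|M|$ deletes all boundaries and repeatedly replaces
names by their definitions, also in the types of free variables. It sends
well-typed boundary terms to well-typed System~F terms.

\subsection{Reduction}

We reduce terms $\kappa\,M$, where $\kappa$ is a variable whose domain
erases to a type variable. An \emph{evaluation context} consists of
$\kappa$ applied to a nest of frames. Each frame is a cast or an application
of the hole to a term or type. In such a context we allow three kinds of
step.

\begin{enumerate}
\item A \emph{$\beta$-step} contracts a term or type $\beta$-redex.
\item A \emph{cancellation} removes an unseal together with a seal of the
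same name immediately inside it.
\item A \emph{firing} applies when $\nu$ is a type with target $y$ and
$\vec\xi$ is a full argument list for $\nu$:
\begin{equation}\label{eq:fire}
 \bd{M}{j}{\nu,\theta}\;\vec\xi
 \ \longrightarrow\
 \bd{M\,\vec\xi'}{j}{y,\theta'}.
\end{equation}
For each $Z\in V(\nu)$ we create a name with owner $1-j$, whose definition
is the corresponding type argument in $\vec\xi$. These names extend
$\theta$ to $\theta'$ and are the type arguments in $\vec\xi'$. The term
argument $M_i$ for a premise $\nu_i$ is replaced by
$\bd{M_i}{1-j}{\nu_i,\theta'}$. In each new boundary, $\theta'$ is
restricted to the free variables of the node.
\end{enumerate}

All three steps preserve types. For a firing, $M_i$ has type
$\nu_i\theta'_{1-j}$, the term $M\,\vec\xi'$ has type $y\theta'_j$, and
both sides of~\eqref{eq:fire} have type $y\theta'_{1-j}$.

No step takes place under an abstraction. The following two properties
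are therefore preserved, and they hold in all terms considered below.
\begin{itemize}
\item No boundary contains a term or type variable bound outside it.
\item Casts occur only as frames of an evaluation context. In particular,
the arguments in application frames contain no casts.
\end{itemize}

\subsection{Generic Runs}

A \emph{variant} of a type or target in the skeleton of $\sigma$ is
obtained by replacing each free variable $T$ by itself or by a name that
erases to $T$.

For each type $\rho$ in this skeleton we construct a variable $a_\rho$ and
a term $v_\rho$ without casts. Both have variants of $\rho$ as their types,
and
\begin{equation}\label{eq:represents}
 |v_\rho|=_{\beta\eta}a_\rho.
\end{equation}
At the root, take $v_\sigma=P\,\bd{S\,a_\sigma}{0}{\tau,\emptyset}$.

Given $v_\rho$, let $\vec\xi_\rho$ be the full argument list consisting of
the variables of $V(\rho)$ and a fresh variable $a_{\rho_i}$ for each
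premise $\rho_i$. Their types are read from the type of $v_\rho$.
For the target $y$ of $\rho$, take a fresh variable $a_y$ from the type of
$v_\rho\,\vec\xi_\rho$ to a fixed new type constant. The \emph{run of
$\rho$} is a maximal reduction of
\[
 a_y\,(v_\rho\,\vec\xi_\rho).
\]
We say that this run \emph{introduces} the variables of $V(\rho)$.

\begin{lemma}[Exact preservation]\label{lem:run}
The erasure of every term in the run has normal form
$a_y\,(a_\rho\,\vec\xi_\rho)$. The run is finite and ends in
$a_y\,(\mathcal C[a_\rho\,\vec\zeta\,])$, where $\mathcal C$ is a nest of
casts and $\vec\zeta$ is a full argument list for $\rho$. Each type in
$\vec\zeta$ erases to the corresponding variable of $V(\rho)$. The term
in $\vec\zeta$ for a premise $\rho_i$ erases to a term convertible with
$a_{\rho_i}$.
\end{lemma}
\begin{proof}
A $\beta$-step erases to a $\beta$-step, and the other steps do not change
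the erasure. With~\eqref{eq:represents}, this gives the first claim.
By strong normalisation there are finitely many $\beta$-steps.
Consider the path that descends from the argument of $a_y$ through
function positions and boundaries. A firing decreases the number of
boundaries on this path that are not casts. A cancellation keeps that
number and decreases the number of casts. Hence the run is finite.

Suppose an evaluation context has a hole of arrow or universal type and
its innermost frame is not an application. The domain of $a_y$ erases to
a variable, so there is such a frame, and typing makes it a seal. A seal
produces a name. The next frame must therefore be another seal or an
unseal of that name. The seals cannot continue up to $a_y$, since they
preserve the erased type. Thus a cancellation is available.

It follows that the last term has neither an abstraction nor a boundary
other than a cast at its head: with enough arguments it would admit a
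$\beta$-step or a firing, and otherwise a cancellation. Its head is
therefore a variable. By confluence, that variable is $a_\rho$ and its
arguments are as stated. The type of $a_\rho$ is a variant of $\rho$, so
a cast before its last argument would again give a cancellation.
\qed
\end{proof}

We take the term in $\vec\zeta$ for $\rho_i$ as $v_{\rho_i}$. This
completes the construction. Perform the runs one after another, with
ancestors before descendants, and use a single clock starting at time $0$.
For a bound variable $T$ of $\sigma$, let $t(T)$ be the time at which the
run introducing it starts. Define $t(H)$ likewise for a block $H$ of
$\sigma$. A name whose erasure contains $T$ is created after $t(T)$.

\section{Conservation}
\label{sec:conservation}

We now follow the boundaries that lie between two generic variables.
Their number can grow during a run, so we count them modulo two.

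\subsection{Routes}

The \emph{principal variables} of the run of $\rho$ are $a_\rho$ and the
variables $a_\iota$ for the items $\iota$ of $\rho$. Each occurs once in
the normal form in Lemma~\ref{lem:run}. In any term of the run, give
distinct labels to its occurrences, erase, and normalise. The occurrence
whose label survives is \emph{live}. By confluence, the live occurrence
after a step is a descendant of the live occurrence before it.

A \emph{separator} of two principal variables is a boundary containing
exactly one of their live occurrences. The \emph{route} of an item $\iota$
of $\rho$ is the list of separators of $a_\rho$ and $a_\iota$ at the end
of the run of $\rho$. For the target, it consists of the casts in
$\mathcal C$. For a premise $\rho_i$, it consists of the boundaries of
$v_{\rho_i}$ around the live occurrence of $a_{\rho_i}$. The route of the
root $\sigma$ is the single boundary of $v_\sigma$.

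In the run of $\rho$, for distinct items $\iota,\iota'$, the separators are
thus as follows:
\begin{equation}\label{eq:routes}
 \begin{array}{l@{\qquad}l@{\qquad}l}
 \text{pair}&\text{at the start}&\text{at the end}\\ \hline
 a_\rho,\ a_\iota&\text{the route of }\rho&\text{the route of }\iota\\
 a_\iota,\ a_{\iota'}&\text{none}&\text{the routes of }\iota\text{ and }\iota'.
 \end{array}
\end{equation}

\subsection{Instances and Parity}

The firing~\eqref{eq:fire} creates one \emph{instance} of each block of
$\nu$. This instance \emph{holds} the new names for the variables bound by
the block. If the block is closed, its instance is a \emph{root}.
Otherwise its \emph{parent} is the youngest instance holding a name
$\theta(Z)$ with $Z$ free in the block.

The instances holding the names of any one boundary are linearly ordered
by ancestry. Indeed, this is inherited at a firing. An item outside all
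blocks uses only names of the fired boundary. An item of a block uses
names held by the new instance, by its parent, and by ancestors of that
parent. The block of a parent binds a free variable of the block of its
child. Hence the blocks along a line of descent form a chain, and the node
of a boundary lies below the blocks of all these instances and their
ancestors.

A boundary is \emph{$t$-young} if one of its names was created after time
$t$. Take an instance holding such a name. Among this instance and its
ancestors, the oldest one created after $t$ is the \emph{$t$-class} of the
boundary. It does not depend on the chosen name. In particular, a boundary
has a $0$-class exactly when its node is not closed, and that class is a
root. If $t\le t'$, the $t'$-class of a $t'$-young boundary determines its
$t$-class, and equals it or descends from it.

The \emph{$t$-parity} of a list of boundaries is the set of instances that
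are the $t$-class of an odd number of its members. We write $p_t(\iota)$
for the $t$-parity of the route of $\iota$.

\subsection{One Reduction Step}

Fix two principal variables of a run. In the firing~\eqref{eq:fire},
assign a \emph{region} to each item of $\nu$. The region of a premise is
its argument, and the region of the target is the surrounding evaluation
context. Each live occurrence lies either in $M$ or in one of these
regions. A group of $\nu$ \emph{splits} the pair if the regions of its
items together contain exactly one of the two live occurrences.
The group is \emph{$t$-old} if $\theta$ assigns to its free variables no
name created after $t$. Thus the $0$-old groups are the closed ones.

\begin{lemma}[One-step conservation]\label{lem:step}
A step after time $t$ preserves the $t$-parity of the separators of a
pair, unless it is a firing in which a $t$-old group splits the pair.
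\end{lemma}
\begin{proof}
A $\beta$-step substitutes into no boundary. The boundaries around a live
occurrence after the step are therefore copies of those around it before
the step. Every separator remains a separator. A boundary around both
occurrences either remains around both or yields two separators with the
same label. A cancellation removes two separators with the same name, or
removes none. These steps preserve parity.

Consider the firing of a boundary $c$, and write $c_\iota$ for the new
boundary at the item $\iota$. The separators change in two cases only.
\begin{enumerate}
\item If one occurrence is in $M$ and the other is in the region of
$\iota$, then the separator $c$ is replaced by $c_\iota$.
\item If the occurrences are in the regions of distinct items
$\iota,\iota'$, then $c_\iota$ and $c_{\iota'}$ are added.
\end{enumerate}
If the group of $\iota$ is not $t$-old, then $c_\iota$ and $c$ have the
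same $t$-class. For an item outside all blocks, they share a name created
after $t$. For an item of a block, the parent of the new instance holds
such a name of $c$. This settles the first case, and the second when
$\iota,\iota'$ lie in different groups. If they lie in the same group,
then $c_\iota$ and $c_{\iota'}$ both have a name held by the same new
instance, so their classes agree.
\qed
\end{proof}

\subsection{Shared Type Variables}

Typing excludes the exceptional firings when the two variables share a
type variable.

\begin{lemma}[Shared variables]\label{lem:shared}
Let $T$ be a bound variable of $\sigma$, and let $t\le t(T)$.
\begin{enumerate}
\item[(a)] If $T$ is free in an item $\iota$, then every boundary on the
route of $\iota$ is $t$-young.
\item[(b)] All items in which $T$ is free have the same $t$-parity.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a fresh type variable $T'$. To \emph{prime} a part of a System~F term,
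replace $T$ there by $T'$, and replace each free variable $x:\gamma$ by a
new variable $x':\gamma[T'/T]$. Removing primes only identifies free
variables, so it preserves and reflects $\beta\eta$-steps. Thus, if a
partly primed term is well typed, its normal form is a partly primed copy
of the original normal form. A principal variable is primed in that copy
exactly when its live occurrence was primed.

(a) The erased type of a boundary that is not $t$-young does not contain
$T$. If $\iota$ is a target, every cast on its route has erased type $T$,
and the claim follows. Let $\iota$ be a premise, and suppose that a
boundary on its route is not $t$-young. In $|v_\iota|$, prime the contents
of that boundary. They contain no variable bound outside the boundary,
and their type does not change. The resulting term has type $\iota$ and
normal form $a'_\iota:\iota[T'/T]$. This contradicts preservation of types.

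(b) Consider the run of a type $\rho$ and two principal variables whose
erased types have $T$ free. We claim that no $t$-old group splits them.
Suppose one does, and erase the term just before the firing. Prime the
regions of the items of this group and the type arguments for the
variables that it binds.

The result is well typed. The free variables of the group stand for types
without $T$, so the types required in its regions change exactly by
replacing $T$ with $T'$. The variables bound by the group occur in no other
item, so all other required types are unchanged.

The normal form is a well-typed copy of $a_y\,(a_\rho\,\vec\xi_\rho)$ in
which exactly one of our two variables is primed. This is impossible.
If $T$ is free in $\rho$, the type of $a_\rho$ forces each $a_\iota$ with
$T$ free in $\iota$ to be primed exactly when $a_\rho$ is. If
$T\in V(\rho)$, each such $a_\iota$ is primed exactly when the type argument
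for $T$ is $T'$. The claim follows.

By Lemma~\ref{lem:step}, the $t$-parity of the separators of this pair is
constant during the run. The second row of~\eqref{eq:routes} now gives
equal parities for the items containing $T$ in the block that binds $T$.
The first row carries this parity down to every other item in which $T$
is free.
\qed
\end{proof}

The items of a block $H$ of $\sigma$ are connected by variables that $H$
binds. For $t\le t(H)$ they therefore have a common $t$-parity, which we
denote by $p_t(H)$.

\begin{lemma}[Chain length]\label{lem:chain}
Let $H$ be a block of $\sigma$, and let $I\in p_0(H)$ be an instance of
the block $K$ of $\tau$. Then $d(H)\le d(K)$. The inequality is strict if
$I$ already exists at time $t(H)$.
\end{lemma}
\begin{proof}
Take a chain $H=H_1,\ldots,H_d$ and put $t_j=t(H_j)$. We choose instances
$I_j\in p_{t_j}(H_j)$ in turn.

By Lemma~\ref{lem:shared}(a), the route of an item of $H_1$ consists of
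$t_1$-young boundaries. An odd number of them have $0$-class $I$. These
form a union of $t_1$-classes, so one of those classes, $I_1$, occurs an
odd number of times. It equals $I$ or descends from $I$. It differs from
$I$ if $I$ exists at time $t_1$.

Suppose $I_j$ has been chosen and $j<d$. An item of $H_j$ and an item of
$H_{j+1}$ share a variable bound by $H_j$. Hence
$I_j\in p_{t_j}(H_{j+1})$ by Lemma~\ref{lem:shared}(b). The route of an
item of $H_{j+1}$ consists of $t_{j+1}$-young boundaries. The same counting
argument gives $I_{j+1}\in p_{t_{j+1}}(H_{j+1})$, equal to $I_j$ or
descending from it. The instance $I_j$ exists by the end of the run
introducing the variables of $H_j$. The variables of $H_{j+1}$ are
introduced by a later run, and $I_{j+1}$ is created after that run starts.
Thus $I_{j+1}\ne I_j$.

The line of descent from $I$ to $I_d$ has at least $d$ members, and at
least $d+1$ if $I_1\ne I$. Their blocks form a chain starting at $K$.
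\qed
\end{proof}

\section{Ordinal Bounds}
\label{sec:bounds}

The route of $\sigma$ is a boundary of rank $\rk(\tau)$. We show that every
later route inherits a bound from it, and then compare these bounds with
the ranks in $\sigma$.

\subsection{Obstructions}

An \emph{obstruction} of a list of boundaries is either a member whose node
is closed, or an instance in the $0$-parity of the list. Its \emph{rank}
is the rank of that node, or of the block of that instance. The latter is
defined because the instance is a root.

\begin{lemma}[Persistence]\label{lem:persistence}
Let $\iota$ be an item of a type $\rho$ in the skeleton of $\sigma$, and
let $O$ be an obstruction of the route of $\rho$. Then the route of
$\iota$ has an obstruction $O'$ such that either $\rk(O')<\rk(O)$, or $O$
is an instance and $O'=O$.
\end{lemma}
\begin{proof}
Follow the separators of $a_\rho$ and $a_\iota$ through the run of $\rho$.
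We show that at each step an obstruction either persists or gives way to
one of smaller rank.

First observe that a closed group $G$ which splits the pair produces an
obstruction of rank $\rk(G)$. If $G$ is not a block, its new boundary is a
separator with a closed node. If $G$ is a block, its new instance is a root
and is the $0$-class of exactly one separator.

A separator with a closed node cannot be cancelled, so it persists until
it fires. When it fires, exactly one live occurrence lies inside it, and
some group of its node splits the pair. That group is closed and has
smaller rank.

Suppose instead that an instance $I$ leaves the $0$-parity. By
Lemma~\ref{lem:step}, the step is a firing in which a closed group $G$
splits the pair. The $0$-class of a new boundary, when it has one, is
either a new instance or the $0$-class of the fired boundary. The fired
boundary must therefore have $0$-class $I$. Hence $G$ lies strictly below
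the block of $I$, and $\rk(G)<\rk(I)$.

Finally, a boundary on the route of $\rho$ is not a cast and contains the
live occurrence of $a_\rho$. By Lemma~\ref{lem:run}, it cannot persist to
the end of the run.
\qed
\end{proof}

\subsection{From Obstructions to Rank}

We use the following property of ordinal addition:
\begin{equation}\label{eq:absorption}
 \gamma<\mu+\omega^{e},\quad d\le e
 \quad\Longrightarrow\quad\gamma+\omega^d\le\mu+\omega^e,
\end{equation}
with strict inequality if $d<e$. To see this, choose $\delta<\omega^e$
with $\gamma\le\mu+\delta$. Then $\delta+\omega^d\le\omega^e$, strictly
if $d<e$.

\begin{lemma}[Rank of a closed child]\label{lem:child}
Let $\rho$ be a type in the skeleton of $\sigma$, and let $H$ be a closed
child of $\rho$. Every obstruction $O$ of the route of $\rho$ satisfies
$\rk(H)<\rk(O)$.
\end{lemma}
\begin{proof}
We use induction on the size of the subtree at $H$. If $H$ is a target, its
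rank is zero. The route of $\rho$ contains no cast, so $\rk(O)>0$.

Suppose $H$ is a type. Lemma~\ref{lem:persistence} gives an obstruction
$O'$ of its route. The children of $H$ are closed and, by induction, have
rank below $\rk(O')$. Thus $\rk(H)\le\rk(O')$. This suffices if
$\rk(O')<\rk(O)$. Otherwise $O'=O$ is an instance. Its rank is a limit and
$\rk(H)$ is a successor, so the inequality is strict.

Suppose $H$ is a block. Apply Lemma~\ref{lem:persistence} to one of its
items. By Lemma~\ref{lem:shared}(a), no boundary on the route of that item
has a closed node. The resulting obstruction is therefore an instance
$I\in p_0(H)$ of a closed block $K$ of $\tau$. Either $\rk(K)<\rk(O)$ or
$I=O$.

We claim that $m(H)<\rk(K)$. Let $H'$ be a closed node strictly below $H$
with no closed node between them. Its parent $\rho'$ is a type, since the
children of a block are not closed. The $0$-parity is constant on the path
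from $H$ down to $\rho'$. Indeed, it is shared by a block and its items.
If a group is a child of a type and is not closed, one of its items shares
a free variable with that type, and Lemma~\ref{lem:shared}(b) applies.
Thus $I$ is an obstruction of the route of $\rho'$, and induction gives
$\rk(H')<\rk(K)$. The maximum $m(H)$ is attained at such a node $H'$ or is
zero. This proves the claim.

Lemma~\ref{lem:chain} gives $d(H)\le d(K)$. By~\eqref{eq:absorption},
\[
 \rk(H)=m(H)+\omega^{d(H)}\le m(K)+\omega^{d(K)}=\rk(K).
\]
This suffices if $\rk(K)<\rk(O)$. If $I=O$, then $I$ exists when the run
of $\rho$ starts, which is at time $t(H)$. In that case $d(H)<d(K)$, and
the displayed inequality is strict.
\qed
\end{proof}

\subsection{The Retraction Bound}

\begin{proof}[of Theorem~\ref{thm:main}]
The route of the root $\sigma$ is a single boundary with the closed node
$\tau$. It is an obstruction of rank $\rk(\tau)$. Every child $H$ of
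$\sigma$ is closed, so Lemma~\ref{lem:child} gives $\rk(H)<\rk(\tau)$.
By~\eqref{eq:rank}, $\rk(\sigma)\le\rk(\tau)$.
\qed
\end{proof}

\begin{corollary}[Non-definability]\label{cor:negative}
If $F(X)$ is not strictly positive, no type $N$ satisfies $F(N)\ret N$.
For any type $B$ not containing $X$, the type $\mu X.(X\to B)\to B$ has no
recursor up to $\beta\eta$-conversion.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:increase}. For the second, let $F(X)=(X\to B)\to B$, so that
$\tm{map}\,f\,u=\lambda k.u\,(\lambda n.k\,(f\,n))$. Given a recursor, put
$\tm{out}=\tm{rec}_{F(N)}\,(\tm{map}\,\pi_1)$.
Equation~\eqref{eq:recursor} yields
\[
 \tm{out}\,(\tm{in}\,u)
 =_{\beta\eta}\lambda k.u\,\bigl(\lambda n.k\,(\pi_1(n,\tm{out}\,n))\bigr)
 =_{\beta\eta}u.
\]
Hence $F(N)\ret N$, contrary to the first assertion.
\qed
\end{proof}

\section{Strictly Positive Types}
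\label{sec:positive}

Adding a premise need not increase the rank of a type. We now construct a
type $U$ that absorbs an additional premise. A caller of $U$ enlarges its
type argument by one point and uses that point to pass the extra value.
The callee must then recover the original type argument exactly. We supply
an operation for this purpose, and arrange that this operation can itself
be recovered.

\subsection{Storing a Function}

Fix types $A$ and $B$, and put
\begin{equation}\label{eq:U}
 \begin{aligned}
 E(Z)&=\bigl(\forall T.(T\to Z)\to(Z\to T)\to A\bigr)\to A,\\
 U&=\forall Z.\,Z\to(Z\to B)\to(Z\to E(Z))\to A.
 \end{aligned}
\end{equation}
For $i:Z\to Z'$, $o:Z'\to Z$, and $e:E(Z)$, define a term of type $E(Z')$ by
\[
 \tm{tr}(i,o,e)=\lambda k.\,e\,\bigl(\Lambda T.\lambda u\,v.\,
    k[T]\,(\lambda x.i\,(u\,x))\,(\lambda w.v\,(o\,w))\bigr).
\]
If $o\,(i\,x)\red x$ for a fresh variable $x$, then
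\begin{equation}\label{eq:transport}
 \begin{aligned}
 &\tm{tr}(o,i,\tm{tr}(i,o,e))\\
 &\quad\red\lambda k.\,e\,\bigl(\Lambda T.\lambda u\,v.\,
    k[T]\,(\lambda x.o\,(i\,(u\,x)))\,(\lambda w.v\,(o\,(i\,w)))\bigr)
 \red e.
 \end{aligned}
\end{equation}

\begin{lemma}[Storage]\label{lem:storage}
There are terms $\tm{store}:(B\to U)\to U$ and $\tm{fetch}:U\to B\to U$,
without free term variables, such that
$\tm{fetch}\,(\tm{store}\,f)\,b\red f\,b$.
\end{lemma}
\begin{proof}
Define
\[
 \begin{aligned}
 \tm{store}=\lambda f.\Lambda Z.\lambda z\,q\,e.\;
  e\,z\,\bigl(&\Lambda T.\lambda i^{T\to Z}\,o^{Z\to T}.\\
  &f\,(q\,z)\,[T]\,(o\,z)\,(\lambda x.q\,(i\,x))\,
    (\lambda x.\tm{tr}(o,i,e\,(i\,x)))\bigr).
 \end{aligned}
\]
Let $Z^+=\forall R.R\to(Z\to R)\to R$, with constructors
\[
 \tm{none}=\Lambda R.\lambda n\,s.n,\qquad
 \tm{some}=\lambda x.\Lambda R.\lambda n\,s.s\,x.
\]
Define
\[
 \tm{fetch}=\lambda s\,b.\Lambda Z.\lambda z\,q\,e.\;
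    s[Z^+]\,\tm{none}\,q^+\,e^+,
\]
where
\[
 \begin{aligned}
 o^+&=\lambda w^{Z^+}.w[Z]\,z\,(\lambda x.x),\qquad
 q^+=\lambda w^{Z^+}.w[B]\,b\,q,\\
 e^+&=\lambda w^{Z^+}.w[E(Z^+)]\,(\lambda k.k[Z]\,\tm{some}\,o^+)\,
       (\lambda x.\tm{tr}(\tm{some},o^+,e\,x)).
 \end{aligned}
\]
In $\tm{fetch}\,(\tm{store}\,f)\,b$, the call $e^+\,\tm{none}$ instantiates
$T,i,o$ by $Z,\tm{some},o^+$. The body under
$\Lambda Z.\lambda z\,q\,e$ thus reduces to
\[
 f\,(q^+\tm{none})\,[Z]\,(o^+\tm{none})\,
 (\lambda x.q^+(\tm{some}\,x))\,
 \bigl(\lambda x.\tm{tr}(o^+,\tm{some},e^+(\tm{some}\,x))\bigr).
\]
The first three term arguments reduce to $b$, $z$, and $q$. Since
$o^+(\tm{some}\,x)\red x$, the last reduces to $e$
by~\eqref{eq:transport}. We obtain
$\Lambda Z.\lambda z\,q\,e.f\,b\,[Z]\,z\,q\,e$, which $\eta$-reduces to
$f\,b$.
\qed
\end{proof}

\subsection{Labelled Retractions}

\begin{lemma}[Labelled retraction]\label{lem:node}
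Let $F(X)$ be strictly positive with target $X$, and let $A$ be a type.
There are a type $U$ and terms $\tm{node}:A\to F(U)\to U$,
$\tm{lab}:U\to A$, and $\tm{sub}:U\to F(U)$, without free term variables,
such that
\[
 \tm{lab}\,(\tm{node}\,a\,f)\red a,\qquad
 \tm{sub}\,(\tm{node}\,a\,f)\red f.
\]
\end{lemma}
\begin{proof}
Take $B=\forall R.R\to F(R)\to R$ in~\eqref{eq:U}. Let $\vec\xi$ be a full
argument list of fresh variables for $F(X)$, and write $\lambda\vec\xi$
for the corresponding sequence of abstractions. By strict positivity, the
types of these variables do not involve $X$. We can therefore define terms
of type $B$ by
\[
 b_0=\Lambda R.\lambda h\,g.h,\qquad
 b(\vec\xi)=\Lambda R.\lambda h\,g.g\,\vec\xi.
\]
Write $\tm{const}(a)=\Lambda Z.\lambda z\,q\,e.a$, of type $U$, and let
$\tm{id}$ be the identity on $B$. Put
\[
 \begin{aligned}
 \tm{node}&=\lambda a\,f.\,\tm{store}\,(\lambda b.b[U]\,\tm{const}(a)\,f),\\
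 \tm{lab}&=\lambda s.\,\tm{fetch}\,s\,b_0\,[B]\,b_0\,\tm{id}\,
            (\lambda x\,k.k[B]\,\tm{id}\,\tm{id}),\\
 \tm{sub}&=\lambda s.\lambda\vec\xi.\,\tm{fetch}\,s\,b(\vec\xi).
 \end{aligned}
\]
By Lemma~\ref{lem:storage}, $\tm{fetch}\,(\tm{node}\,a\,f)$ sends $b_0$ to
$\tm{const}(a)$ and $b(\vec\xi)$ to $f\,\vec\xi$. The two reductions
follow, the second by $\eta$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:classification}]
Corollary~\ref{cor:negative} gives the negative assertions. Let $F(X)$ be
strictly positive. If $X$ does not occur in it, take $N=F$. Otherwise $X$
is its target. Apply Lemma~\ref{lem:node} with any type $A$ that has a
closed inhabitant $a$. Then $\tm{node}\,a$ and $\tm{sub}$ witness
$F(U)\ret U$.
\qed
\end{proof}

\subsection{System T}

We label each number with its Church numeral, which supplies iteration.
Recursion is then obtained from iteration and the predecessor by a standard
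construction.

\begin{proof}[of Theorem~\ref{thm:nat}]
Let $C=\forall Y.(Y\to Y)\to Y\to Y$, with
\[
 0_C=\Lambda Y.\lambda g\,h.h,\qquad
 s_C=\lambda n.\Lambda Y.\lambda g\,h.g\,(n[Y]\,g\,h).
\]
Apply Lemma~\ref{lem:node} with $A=C$ and $F(X)=X$, and call the resulting
closed type $N$. Put
\[
 \tm{zero}=\tm{node}\,0_C\,\tm{const}(0_C),\quad
 \tm{succ}=\lambda x.\tm{node}\,(s_C\,(\tm{lab}\,x))\,x,\quad
 \tm{pred}=\tm{sub}.
\]
For a variable $x$, the lemma gives
\[
 \tm{lab}\,\tm{zero}\red0_C,\quad
 \tm{lab}\,(\tm{succ}\,x)\red s_C\,(\tm{lab}\,x),\quad
 \tm{pred}\,(\tm{succ}\,x)\red x.
\]
Substituting any term for $x$ gives reductions of the same lengths.

For $f:N\to\sigma\to\sigma$ and $a:\sigma$, define
\[
 \begin{aligned}
 G&=\lambda g^{N\to\sigma}\,y^N.f\,(\tm{pred}\,y)\,(g\,(\tm{pred}\,y)),\\
 J(x)&=\tm{lab}\,x\,[N\to\sigma]\,G\,(\lambda y^N.a).
 \end{aligned}
\]
Then $J(\tm{zero})\,\tm{zero}\red a$, and
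\[
 J(\tm{succ}\,x)\,(\tm{succ}\,x)
 \red G\,J(x)\,(\tm{succ}\,x)
 \red f\,x\,(J(x)\,x).
\]
Thus $\tm{Rec}_\sigma=\lambda f\,a\,x.J(x)\,x$ satisfies both equations.
\qed
\end{proof}

Interpreting the base type of System~T by $N$ therefore gives a translation
into System~F that preserves conversion of open terms. Distinct numerals
remain distinct, since $\tm{lab}$ sends them to distinct Church numerals.

\section{Conclusion}
\label{sec:conclusion}

An ordinal below $\omega^\omega$, computed from a System~F type, bounds the
ranks of all its $\beta\eta$-retracts. This proves the conjecture of
Sp{\l}awski and Urzyczyn. Strict positivity is the exact condition for
$F(N)\ret N$ to have a solution, and the natural numbers admit a recursor
whose equations hold on open terms.

The results concern the Church-style calculus, and the constructions of
Section~\ref{sec:positive} use $\eta$ for both terms and types. We have not
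determined whether the non-definability result extends to Curry-style
System~F, where type arguments need not be recovered, or to $F_\omega$,
where a quantifier can hide a type constructor.

\end{document}
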